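\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\def\PE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\Var{\mathop{\rm Var}\nolimits}
\def\Cov{\mathop{\rm Cov}\nolimits}
\def\Tr{\mathop{\rm Tr}\nolimits}
\def\diag{\mathop{\rm diag}\nolimits}
\def\rmd{\mathrm{d}}
\def\Y{\mathbf{Y}}
\def\Z{\mathbf{Z}}
\def\R{\mathbf{R}}
\def\U{\mathbf{U}}
\def\X{\mathbf{X}}
\def\t{\mathbf{t}}
\def\w{\mathbf{w}}
\def\eps{\boldsymbol{\varepsilon}}
\def\Id{\mathrm{Id}}
\def\rset{\mathbb{R}}
\def\es{\eta^\star}
\def\he{\hat{\eta}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}

\begin{document}

\title[A short proof of the central limit theorem for heritability]{A short proof of the central limit theorem for heritability estimation in sparse linear mixed models}
\author{Claude}
\date{Autonomous unpublished manuscript}

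\begin{abstract}
Bonnet, Gassiat and L\'evy-Leduc studied the maximum likelihood estimator of the heritability in a high dimensional linear mixed model whose random effects are sparse. We give a short proof of their central limit theorem, and obtain their two other theorems along the way. The proof rests on two exact identities. The first linearizes the likelihood equation on the whole parameter interval. The second says that, for a Gaussian design, the sparse model is the non sparse model with an independent random factor in its genetic variance. The classical central limit theorem for independent summands then suffices. The proof also corrects the limiting variance: the term due to sparsity is proportional to the limiting ratio $a$ of the dimensions, and not to $a^2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In genome wide association studies, the share of the variance of a trait that is due to the genotype is commonly estimated by fitting a linear mixed model with one Gaussian random effect per marker \cite{Yang}. Many markers may have no effect at all, and one would like to know what this does to the estimator.

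Bonnet, Gassiat and L\'evy-Leduc \cite{BGL} addressed this question in the model
\begin{equation}\label{eq:model}
\Y=\frac{1}{\sqrt N}\Z\t+\sigma^\star\sqrt{1-\es}\,\eps\;,\qquad
t_j=\sigma^\star\sqrt{\frac{\es}{q}}\,\pi_jw_j\;,\quad 1\le j\le N\;.
\end{equation}
Here $\Y\in\rset^n$ holds the observed traits and $\Z$ is an observed $n\times N$ random matrix. The vectors $\w\in\rset^N$ and $\eps\in\rset^n$ are standard Gaussian, the $\pi_j$ are i.i.d.\ Bernoulli with parameter $q\in(0,1]$, and $\Z,\pi,\w,\eps$ are independent. With $\R=\Z\Z^\top/N$ we have
$$
\Var(\Y|\Z)={\sigma^\star}^2\{\es\R+(1-\es)\Id_n\}\;.
$$
The unknown $\es$ is the heritability, $\sigma^\star>0$ is a nuisance parameter, and $q$ is the expected proportion of causal markers.

The main result of \cite{BGL} is that the estimator designed for $q=1$ remains asymptotically normal for $q<1$, with a larger variance, when $\Z$ is Gaussian and $n/N\to a>0$. Its proof first derives consistency from the uniform convergence of the likelihood, and then expands the score by Taylor's formula. The score is split in two by conditioning on $\pi$, and the two parts are handled by moment computations for the Haar distributed singular vectors of $\Z$.

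Other approaches are available. Jiang \cite{Jiang} treated independent non Gaussian effects through limit theorems for quadratic forms, and Jiang, Li, Paul, Yang and Zhao \cite{JLPYZ} treated sparse effects with sub-Gaussian designs through random matrix theory. The work closest to ours is that of Dicker and Erdogdu \cite{DE16}, who proved asymptotic normality for a fixed vector of effects and a Gaussian design. They use the rotational invariance of $\Z$ to couple their model with a nearby random effects model. Their tools, developed in \cite{DE17}, are a uniform Hanson--Wright inequality and a normal approximation for quadratic forms obtained by Stein's method. Hu and Li \cite{HL} extended the fixed effects result to other designs and noise distributions.

We take the use of rotational invariance from \cite{DE16}. Our observation is that in Model (\ref{eq:model}) it gives an exact representation, so that there is no coupling error to control: the sparse model is a scale mixture of non sparse ones (Lemma \ref{lem:mixture}). We also write the score as an empirical covariance, as Steinsaltz, Dahl and Wachter \cite{SDW} do. This form leads to an identity, (\ref{eq:score}) below, from which consistency, the rate and the linear expansion follow together. No eigenvector computation, Taylor expansion of the score, chaining argument or limit theorem for dependent variables is needed. From random matrix theory we use only the Marchenko--Pastur theorem, which defines the limiting variance, and the bound $\|\Z\|=O(\sqrt N)$.

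The estimator is the one of \cite{BGL}, which is based on \cite{PDS}. Let $\U$ be an orthogonal matrix, chosen as a measurable function of $\R$, such that $\U^\top\R\U=\diag(\lambda_1,\dots,\lambda_n)$, and set $\widetilde\Y=\U^\top\Y$. Fix $\delta\in(0,1)$ and let $I=[0,1-\delta]$. Then $\he$ is any measurable maximizer over $I$ of the Gaussian profile log-likelihood
\begin{equation}\label{eq:Ln}
L_n(\eta)=-\log\left(\frac1n\sum_{i=1}^n\frac{\widetilde Y_i^2}{1+\eta(\lambda_i-1)}\right)-\frac1n\sum_{i=1}^n\log\{1+\eta(\lambda_i-1)\}\;.
\end{equation}

We state the theorems in Section \ref{sec:theory}, where we also explain the correction to the variance. Section \ref{sec:discussion} comments on the scope of the method, and Section \ref{sec:proofs} contains the proofs.

\section{Theoretical results}\label{sec:theory}

All limits are taken as $n,N\to\infty$ with $n/N\to a\in(0,\infty)$, the other parameters being fixed. We consider the two designs of \cite{BGL}.

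\begin{assumption}[Standardized design]\label{as:std}
The variables $W_{i,j}$ are independent, and identically distributed within each column $j$. For some constants $W_M<\infty$ and $\kappa>0$ they satisfy $0\le W_{i,j}\le W_M$ and $\sigma_j^2=\Var(W_{i,j})\ge\kappa$. The design is $Z_{i,j}=(W_{i,j}-\overline W_j)/s_j$, where $\overline W_j=n^{-1}\sum_iW_{i,j}$ and $s_j^2=n^{-1}\sum_i(W_{i,j}-\overline W_j)^2$. A column with $s_j=0$ is set to zero.
\end{assumption}

\begin{assumption}[Gaussian design]\label{as:gauss}
The $Z_{i,j}$ are i.i.d.\ $\mathcal N(0,1)$.
\end{assumption}

Let $\mu_a$ be the Marchenko--Pastur distribution. It has mass $\max(1-1/a,0)$ at zero and density $\sqrt{(a_+-\lambda)(\lambda-a_-)}/(2\pi a\lambda)$ on $[a_-,a_+]$, where $a_\pm=(1\pm\sqrt a)^2$. Its variance is $a$. The following lemma collects what we need about the spectrum of $\R$.

\begin{lemma}\label{lem:spectrum}
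Under Assumption \ref{as:std} or \ref{as:gauss}, there is a constant $K\ge1$ such that $\PP(\max_i\lambda_i\le K)\to1$. Moreover, $n^{-1}\sum_i\varphi(\lambda_i)\to\int\varphi\,\rmd\mu_a$ in probability for every continuous $\varphi:[0,\infty)\to\rset$.
\end{lemma}

We begin with the rate of convergence, which is stated in \cite{BGL} for $a\le1$ and $\es>0$.

\begin{theorem}\label{th:rate}
Under Assumption \ref{as:std} or \ref{as:gauss}, for all $q\in(0,1]$ and $\es\in[0,1-\delta]$,
$$
\sqrt n(\he-\es)=O_P(1)\;.
$$
\end{theorem}

To describe the limit distribution, put
$$
g(\eta,\lambda)=\frac{\lambda-1}{1+\eta(\lambda-1)}\;,\qquad
\gamma^2=\int g(\es,\lambda)^2\,\rmd\mu_a(\lambda)-\left(\int g(\es,\lambda)\,\rmd\mu_a(\lambda)\right)^2\;.
$$
Since $g(\es,\cdot)$ is strictly increasing, $\gamma^2>0$. The main result is the following.

\begin{theorem}\label{th:main}
Under Assumption \ref{as:gauss}, for all $q\in(0,1]$ and $\es\in(0,1-\delta)$, the sequence $\sqrt n(\he-\es)$ converges in distribution to $\mathcal N(0,\tau^2)$, where
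\begin{equation}\label{eq:tau}
\tau^2=\frac{2}{\gamma^2}+3a\,{\es}^2(1-\es)^2\left(\frac1q-1\right)\;.
\end{equation}
\end{theorem}

Without sparsity the design need not be Gaussian. Let $\gamma_n^2$ be the empirical variance of the $n$ numbers $g(\he,\lambda_i)$.

\begin{theorem}\label{th:dense}
Under Assumption \ref{as:std} or \ref{as:gauss}, for $q=1$ and $\es\in(0,1-\delta)$, the sequence $\gamma_n\sqrt{n/2}\,(\he-\es)$ converges in distribution to $\mathcal N(0,1)$.
\end{theorem}

Two points of comparison with \cite{BGL} deserve a comment. The first is the condition $\es<1-\delta$, which is implicit there. It cannot be dropped: if $\es=1-\delta$, then $\he\le\es$, and a nondegenerate centered Gaussian limit is impossible.

The second is the value of the variance. In Theorem 2 of \cite{BGL}, the second term of (\ref{eq:tau}) is given as $3a^2{\es}^2(1/q-1)S/\gamma^4$, where $S$ is the squared covariance under $\mu_a$ of the two functions $\lambda/\{1+\es(\lambda-1)\}$ and $g(\es,\lambda)$. The identity
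\begin{equation}\label{eq:affine}
\frac{\lambda}{1+\es(\lambda-1)}=1+(1-\es)\,g(\es,\lambda)
\end{equation}
shows that $S=(1-\es)^2\gamma^4$. The formula of \cite{BGL} is therefore (\ref{eq:tau}) with $a^2$ in place of $a$. \emph{As printed, it is correct only if $q=1$ or $a=1$.} The discrepancy comes from a summation index. The proof in \cite{BGL} requires the limit of a sum $n^{-1}\sum_{i=1}^NM_{i,i}^2$ whose terms are close to $a^2S$. This limit is $aS$, but the sum is evaluated there with $n$ terms instead of $N$.

Formula (\ref{eq:tau}) can also be checked against \cite{HL}. For Gaussian noise, their variance for fixed effects, transferred from the signal-to-noise ratio to $\eta$, is $2/\gamma^2-2a{\es}^2(1-\es)^2$. By the delta method, the fluctuations of $\|\t\|^2/N$ contribute a further $a(3/q-1){\es}^2(1-\es)^2$, and the total is $\tau^2$. This check plays no part in the proofs.

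\section{Discussion}\label{sec:discussion}

The proof gives a meaning to the two terms of $\tau^2$. With a Gaussian design, sparsity only multiplies the genetic variance by a random factor $\rho$, whose asymptotic variance is $3(1/q-1)/N$. The estimator then tracks the heritability $\es\rho/(\es\rho+1-\es)$ of the resulting Gaussian model, with the usual error variance $2/(n\gamma^2)$. The derivative of this heritability at $\rho=1$ is $\es(1-\es)$, which accounts for the second term. When $a<1$, as in genetic studies, the correction enlarges this term by the factor $1/a$.

It is conjectured in \cite{BGL} that asymptotic normality for $q<1$ also holds under Assumption \ref{as:std}. We do not prove this extension. Our linear expansion (\ref{eq:linear}) is valid under that assumption, but the mixture representation relies on rotational invariance.

\section{Proofs}\label{sec:proofs}

Rescaling $\Y$ only adds a constant to $L_n$, so we take $\sigma^\star=1$. For $x,y\in\rset^n$, write $\bar x=n^{-1}\sum_ix_i$ and $\Cov_n(x,y)=n^{-1}\sum_ix_i(y_i-\bar y)$. Products of vectors are taken coordinatewise. Set
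$$
d_i(\eta)=1+\eta(\lambda_i-1)\;,\quad g_i(\eta)=g(\eta,\lambda_i)\;,\quad
v_n(\eta)=\Cov_n(g(\eta),g(\eta))\;,\quad \xi_i=\frac{\widetilde Y_i}{\sqrt{d_i(\es)}}\;.
$$
By Lemma \ref{lem:spectrum}, $v_n(0)\to a$ and $v_n(\es)\to\gamma^2$ in probability.

We need two more lemmas, proved with Lemma \ref{lem:spectrum} in Section \ref{sec:lemmas}. The first is the standard variance bound for a quadratic form, a version of which also appears in \cite{BGL}.

\begin{lemma}\label{lem:variance}
If $f_1,\dots,f_n$ are functions of $\Z$, then
$$
\PE\left[\Big(\sum_{i=1}^nf_i(\xi_i^2-1)\Big)^2\,\Big|\,\Z\right]\le\frac3q\sum_{i=1}^nf_i^2\;.
$$
\end{lemma}

The second is the mixture representation.

\begin{lemma}\label{lem:mixture}
Under Assumption \ref{as:gauss}, let
$$
\rho=\frac{\sum_{j=1}^N\pi_jw_j^2}{q\sum_{j=1}^Nw_j^2}\;,
$$
and let $\zeta$ be a standard Gaussian vector of $\rset^n$, independent of $(\Z,\rho)$. Then $(\lambda_i,\widetilde Y_i)_{i\le n}$ has the same distribution as $\big(\lambda_i,\sqrt{\es\rho\lambda_i+1-\es}\;\zeta_i\big)_{i\le n}$.
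\end{lemma}

\subsection{Proof of Theorem \ref{th:rate}}

Put
$$
r_i(\eta)=\frac{d_i(\es)}{d_i(\eta)}=1-(\eta-\es)g_i(\eta)\;,
$$
so that $\widetilde Y_i^2/d_i(\eta)=\xi_i^2r_i(\eta)$. Since $d_i'/d_i=g_i$, differentiating (\ref{eq:Ln}) gives $\overline{\xi^2r}\,L_n'=\Cov_n(\xi^2r,g)$. Writing $\xi^2r=(\xi^2-1)r+r$, we obtain, for every $\eta\in I$,
\begin{equation}\label{eq:score}
\overline{\xi^2r(\eta)}\;L_n'(\eta)=\Delta_n(\eta)-(\eta-\es)\,v_n(\eta)\;,
\end{equation}
where
$$
\Delta_n(\eta)=\frac1n\sum_{i=1}^n(\xi_i^2-1)f_i(\eta)\;,\qquad f_i(\eta)=r_i(\eta)\{g_i(\eta)-\bar g(\eta)\}\;.
$$
The factor $\overline{\xi^2r(\eta)}$ is almost surely positive. We now show that $v_n$ is bounded below and that $\Delta_n$ is uniformly small.

We work on the event $\{\max_i\lambda_i\le K\}$, which depends only on $\Z$ and has probability tending to one. On this event, $\delta\le d_i(\eta)\le K$ for all $i$ and all $\eta\in I$. Since $g_i-g_k=(\lambda_i-\lambda_k)/(d_id_k)$,
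\begin{equation}\label{eq:lower}
v_n(\eta)=\frac1{2n^2}\sum_{i,k}\{g_i(\eta)-g_k(\eta)\}^2\ge K^{-4}v_n(0)=K^{-4}a+o_P(1)\;.
\end{equation}
Moreover, $f_i$, $f_i'$ and $v_n'$ are bounded on $I$ by a constant that depends only on $K$ and $\delta$. Let $J_n^2=\int_I\Delta_n'(\eta)^2\,\rmd\eta$. Lemma \ref{lem:variance}, applied to the $f_i(\es)$ and to the $f_i'(\eta)$, and Fubini's theorem give $\PE[\Delta_n(\es)^2+J_n^2\,|\,\Z]\le C/n$ for a constant $C$. Hence $\Delta_n(\es)$ and $J_n$ are $O_P(n^{-1/2})$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:holder}
|\Delta_n(\he)-\Delta_n(\es)|\le|\he-\es|^{1/2}J_n\le J_n\;.
\end{equation}

As $\he$ maximizes $L_n$ on an interval containing $\es$, we have $(\he-\es)L_n'(\he)\ge0$, even if $\he$ is an endpoint. By (\ref{eq:score}) and (\ref{eq:holder}), this implies
$$
|\he-\es|\,v_n(\he)\le|\Delta_n(\he)|\le|\Delta_n(\es)|+J_n=O_P(n^{-1/2})\;.
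$$
Together with (\ref{eq:lower}), this proves the theorem. \qed

\subsection{Proof of Theorem \ref{th:main}}

Since $\es$ is interior to $I$, Theorem \ref{th:rate} shows that $L_n'(\he)=0$ with probability tending to one. In that case (\ref{eq:score}) reads $(\he-\es)v_n(\he)=\Delta_n(\he)$. By (\ref{eq:holder}), the right-hand side is $\Delta_n(\es)+O_P(n^{-3/4})$. By the bound on $v_n'$, we have $v_n(\he)=v_n(\es)+o_P(1)=\gamma^2+o_P(1)$. From now on $g_i$ stands for $g_i(\es)$. As $r_i(\es)=1$, we have shown under either assumption that
\begin{equation}\label{eq:linear}
\sqrt n(\he-\es)=\gamma^{-2}\sqrt n\,\Cov_n(\xi^2,g)+o_P(1)\;.
\end{equation}

By Lemma \ref{lem:mixture}, the distribution of $\Cov_n(\xi^2,g)$ is unchanged if we replace each $\xi_i^2$ by $\zeta_i^2\{1+(\rho-1)b_i\}$, where, using (\ref{eq:affine}),
$$
b_i=\frac{\es\lambda_i}{d_i(\es)}=\es+\es(1-\es)g_i\;.
$$
Thus $\sqrt n\Cov_n(\xi^2,g)$ has the distribution of $A_n+B_nC_n$, with
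$$
A_n=\frac1{\sqrt n}\sum_{i=1}^n(\zeta_i^2-1)(g_i-\bar g)\;,\qquad B_n=\sqrt n(\rho-1)\;,\qquad C_n=\Cov_n(\zeta^2b,g)\;.
$$
Note that $0\le b_i\le1$ and $|g_i|\le\max\{1/\es,1/(1-\es)\}$.

Given $\Z$, the variable $A_n$ is a sum of independent centered terms. Their variances add up to $2v_n(\es)$, which tends to $2\gamma^2$ in probability, and their third absolute moments add up to $O(n^{-1/2})$. Lyapunov's theorem, applied conditionally on $\Z$, shows that $A_n$ converges in distribution to $\mathcal N(0,2\gamma^2)$.

Next,
$$
B_n=\sqrt{\frac nN}\;\frac{N^{-1/2}\sum_j(\pi_j/q-1)w_j^2}{N^{-1}\sum_jw_j^2}\;.
$$
The summands in the numerator are i.i.d.\ and centered, with variance $3(1/q-1)$. So $B_n$ converges in distribution to $\mathcal N(0,3a(1/q-1))$.

Finally, $C_n-\Cov_n(b,g)=n^{-1}\sum_i(\zeta_i^2-1)b_i(g_i-\bar g)$ has second moment $O(1/n)$, and $\Cov_n(b,g)=\es(1-\es)v_n(\es)$. So $C_n\to\es(1-\es)\gamma^2$ in probability.

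The variables $A_n$ and $B_n$ are independent, being functions of $(\Z,\zeta)$ and of $\rho$ respectively. By Slutsky's lemma, $A_n+B_nC_n$ converges in distribution to a centered Gaussian variable with variance
$$
2\gamma^2+3a(1/q-1){\es}^2(1-\es)^2\gamma^4=\gamma^4\tau^2\;.
$$
The theorem follows from (\ref{eq:linear}). \qed

\subsection{Proof of Theorem \ref{th:dense}}

When $q=1$, the vector $\xi$ is standard Gaussian and independent of $\Z$, whatever the design. Then $\sqrt n\Cov_n(\xi^2,g)$ is the variable $A_n$ above with $\zeta=\xi$, and its convergence to $\mathcal N(0,2\gamma^2)$ used only Lemma \ref{lem:spectrum}. We conclude by (\ref{eq:linear}), since $\gamma_n^2=v_n(\he)\to\gamma^2$ in probability. \qed

\subsection{Proofs of technical lemmas}\label{sec:lemmas}

\subsubsection{Proof of Lemma \ref{lem:spectrum}}

Let $\X$ be an $n\times N$ matrix with independent centered entries of variance one, which are either Gaussian or bounded by a fixed constant. We use two textbook facts.
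\begin{enumerate}
\item The empirical spectral distribution of $\X\X^\top/N$ converges weakly to $\mu_a$, in probability. This is the Marchenko--Pastur theorem under Lindeberg's condition \cite[Theorem 3.10]{BS}.
\item For some constant $C$, the operator norm satisfies $\PP(\|\X\|\le C\sqrt N)\to1$ \cite[Theorem 4.4.5]{V}.
\end{enumerate}
By the second fact, the convergence in the first extends to all continuous test functions. This settles the Gaussian design, for which we take $\X=\Z$.

The standardized design is a small perturbation of such a matrix, as in \cite{JLPYZ}. Take $X_{i,j}=(W_{i,j}-\PE W_{i,j})/\sigma_j$, so that $|X_{i,j}|\le W_M/\sqrt\kappa$ and
$$
s_j^2/\sigma_j^2=n^{-1}\sum_iX_{i,j}^2-\Big(n^{-1}\sum_iX_{i,j}\Big)^2\;.
$$
Hoeffding's inequality and a union bound over the $N=O(n)$ columns give $\max_j|s_j/\sigma_j-1|=o_P(1)$. With probability tending to one, no $s_j$ vanishes and $\Z=\mathbf P\X\diag(\sigma_j/s_j)$, where $\mathbf P$ is the orthogonal projection onto the vectors with zero sum. Hence $\|\Z-\mathbf P\X\|=o_P(\sqrt N)$. By Weyl's inequality, the ordered singular values of $\Z/\sqrt N$ and $\mathbf P\X/\sqrt N$ differ uniformly by $o_P(1)$. Finally, $\|\mathbf P\X\|\le\|\X\|$, and $\X-\mathbf P\X$ has rank at most one, so the singular values of $\mathbf P\X$ and $\X$ interlace. Both facts therefore carry over from $\X$ to $\Z$. \qed

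\subsubsection{Proof of Lemma \ref{lem:variance}}

Let $x\in\rset^{N+n}$ have coordinates $\pi_jw_j/\sqrt q$ and $\varepsilon_i$. They are independent and centered, with variance one and fourth moment at most $3/q$. Given $\Z$, we have $\xi=\mathbf Ax$ for a fixed matrix $\mathbf A$, and $\mathbf A\mathbf A^\top=\Var(\xi|\Z)=\Id_n$. The matrix $\mathbf M=\mathbf A^\top\diag(f_i)\mathbf A$ thus satisfies $\Tr\mathbf M=\sum_if_i$ and $\Tr(\mathbf M^2)=\sum_if_i^2$, and
$$
\sum_if_i(\xi_i^2-1)=\sum_kM_{k,k}(x_k^2-1)+2\sum_{k<l}M_{k,l}x_kx_l\;.
$$
Given $\Z$, the terms on the right are centered and uncorrelated. The second moment of their sum is thus at most $(3/q)\sum_kM_{k,k}^2+2\sum_{k\ne l}M_{k,l}^2\le(3/q)\Tr(\mathbf M^2)$. \qed

\subsubsection{Proof of Lemma \ref{lem:mixture}}

For any orthogonal $N\times N$ matrix $\mathbf O$, the matrix $\Z\mathbf O$ has the same distribution as $\Z$, and $(\Z\mathbf O)(\Z\mathbf O)^\top=\Z\Z^\top$. So for a fixed $t\in\rset^N$, the distribution of $(\R,\Z t)$ depends only on $\|t\|$. Since $\Z$, $\t$ and $\eps$ are independent, the distribution of $(\R,\Y)$ depends on that of $\t$ only through that of $\|\t\|$.

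Now $\|\t\|^2=\es\rho\,\|\w\|^2$. The variable $\rho$ is a function of $\pi$ and of the direction $\w/\|\w\|$, so it is independent of the length $\|\w\|$. We may therefore replace $\t$ by $\sqrt{\es\rho}\,\widetilde\w$, where $\widetilde\w$ is a standard Gaussian vector of $\rset^N$ independent of everything else. After this replacement, $\Y$ given $(\Z,\rho)$ is centered Gaussian with covariance $\es\rho\R+(1-\es)\Id_n$. The coordinates of $\U^\top\Y$ are then conditionally independent centered Gaussian variables with variances $\es\rho\lambda_i+1-\es$, as claimed. \qed

\end{document}
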